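\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\gt{{\mathfrak t}}
\def\ext{{\mathfrak e}}
\def\sy{{\mathsf y}}
\def\sx{{\mathsf x}}
\def\sd{{\mathsf d}}
\def\pr{{\rm pr}}

\begin{document}

\title[A converse to the openness theorem]{A converse to the openness theorem
for extremal Sasakian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed manifold with a CR structure of Sasaki type. Boyer, Galicki
and Simanca proved that the Reeb vector fields with an extremal representative
form an open subcone $\ext$ of the Sasaki cone. We prove a converse. For each
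$q$ there is a single CR manifold such that every open cone in $\R^q$ is a
linear image, and a retract, of a hyperplane section of $\ext$. A cone that is
the union of a recursively enumerable family of rational balls is a linear
image, and a retract, of the entire extremal set of a suitable CR manifold. In
particular, $\ext$ can have infinitely many components, and it need not be
semialgebraic.
\end{abstract}

\maketitle

\section{Introduction}
Calabi proposed extremal metrics as the preferred representatives of a K\"ahler
class, and LeBrun and Simanca \cite{LS} showed that the classes containing one
form an open set. In Sasakian geometry, the Reeb vector field takes the place
of the K\"ahler class. Fix a CR structure of Sasaki type on a closed manifold,
and let $\gt$ be the Lie algebra of a maximal torus of its automorphism group.
The Reeb fields in $\gt$ form the Sasaki cone $\gt^+$. Boyer, Galicki and
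Simanca \cite{BGS} introduced the set $\ext\subset\gt^+$ of those whose
transverse K\"ahler class contains an extremal metric. They named it the
canonical Sasaki set, and it is now called the extremal set. Their main theorem
says that $\ext$ is open. They also showed that $\ext=\gt^+$ for the standard
sphere.

It has since been found that $\ext$ can be empty when $\dim\gt>1$ \cite{BvC},
that it can be disconnected \cite{BHLT}, and that two of its components can
contain rays of constant scalar curvature \cite{BT}. When there is a regular
Reeb field, membership in $\ext$ is equivalent to uniform weighted K-stability.
This is a recent theorem of Jubert and Pan \cite{JP}, which builds on
\cite{AC,ACL,AJL,DJL}. The criterion involves infinitely many inequalities, and
it does not tell us what kind of open set they define. We know of no example in
the literature in which $\ext$ has infinitely many components, or fails to be
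semialgebraic.

We show here that, up to linear sections and projections, openness is the only
restriction. By a cone we mean a set invariant under positive dilations, not
necessarily convex. For each $q$ we construct one CR manifold, a linear map
$\pi:\gt\to\R^q$ and a pencil of hyperplanes $H_\alpha\subset\gt$ such that
{\it the sets $\pi(\ext\cap H_\alpha)$ are exactly the open cones of $\R^q$}
(Theorem \ref{universal}). If a cone $U$ is a union of rational balls that can
be listed by an algorithm, no hyperplane is needed: {\it there is a CR manifold
with $\pi(\ext)=U$, and $\pi:\ext\to U$ has a continuous section} (Theorem
\ref{main}). This controls the whole Sasaki cone, since no Reeb field outside
$\pi^{-1}(U)$ is extremal. We do not determine the fibers of $\ext\to U$. Our
manifolds have very large dimension, and they are not toric.

They are bundles with toric fibers, as in the generalized Calabi construction
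\cite{ACGT,AJL}. On such a bundle, extremality is governed by a weighted form
of Donaldson's linear functional on convex functions \cite{Don}. We study this
functional by cutting the polytope into semistable pieces, an idea that goes
back to \cite{Don,Sz}. The first new ingredient is a configuration of pieces
whose stability detects whether a parameter is an integer. The second is a way
to produce it by moving only the Reeb field. Once integers can be detected, we
use the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}, much as
Richardson \cite{Ri} used the sine function to encode Diophantine equations.

Section 2 reduces the geometry to convex functions. In \S3 we solve a problem
in one variable, and in \S4 we use it to build the test for integers. The
dependence on the Reeb field is arranged in \S5. The theorems are proved in
\S6, which ends with examples.

\section{Toric bundles and convex functions}
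Let $P\subset\R^k$ be a product of intervals with integer endpoints. Let $\gt$
be the space of affine functions, and $\gt^+$ the cone of those positive on
$P$. We write $dX$ and $d\sigma$ for the Lebesgue measures of $P$ and of its
facets. Both may be multiplied by the same positive rational number.

\begin{definition}
A {\bf datum} consists of a rational $\beta>0$, finitely many rational
$\ell_a\in\gt^+$, and pairs $(d_a,s_a)$ that equal $(1,0)$ or lie in
$\{3\}\times{\mathbb Q}$. We put
$$p=\prod\ell_a^{d_a},\qquad V=\sum s_a/\ell_a,\qquad m=k+\sum d_a .$$
\end{definition}

For any $p>0$, $V$, $\beta\geq0$ and $m$, and for $\xi\in\gt^+$, consider the
measure
\begin{equation}\label{L}
L_\xi=\xi^{-m-1}p\,(\beta\,d\sigma+V dX)-A_\xi\,\xi^{-m-3}p\,dX ,
\end{equation}
where $A_\xi\in\gt$ is chosen so that $L_\xi$ annihilates $\gt$. If $\pr_\xi$
is the orthogonal projection of $L^2(\xi^{-m-3}p\,dX)$ onto $\gt$, then
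$$L_\xi(f)=\int(f-\pr_\xi f)\,\xi^{-m-1}p\,(\beta\,d\sigma+VdX).$$
We also use $L_*(f)=\int_P(X-X_c)\cdot\nabla f\,dX$, where $X_c$ is the center
of $P$. This is a measure with constant densities on $P$ and on each facet, and
it annihilates $\gt$. If $f$ is convex and $f\geq f(X_c)=0$, then
$L_*(f)\geq\int_Pf$, and hence $L_*(f)\geq c\int_{\partial P}f$.

\begin{proposition}\label{geom}
For each datum there is a closed CR manifold of Sasaki type, of dimension
$2m+1$ and with Sasaki cone $\gt^+$, such that:
\begin{enumerate}
\item[a)] If $\xi\in\ext$, then $L_\xi\geq0$ on continuous convex functions.
\item[b)] If $p\,\xi^{-m-1}$ is log-concave and $L_\xi\geq cL_*$ on smooth
convex functions for some $c>0$, then $\xi\in\ext$.
\end{enumerate}
\end{proposition}

{\it Proof}. Scaling $\beta$ and the $s_a$ together, we assume that $\beta=2$.
Let $\Gamma_0\subset\gt$ be the lattice of integral affine functions. The
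circle bundle $S_0\to({\mathbb C}{\mathbb P}^1)^k$ determined by $P$ is a toric
Sasakian manifold for $\gt/\Gamma_0$. Choose integers $k_a>0$ with
$k_a\ell_a\in\Gamma_0$. For $d_a=3$, choose distinct primes $R_a>k_as_a/4$ that
divide no value of $k_a\ell_a$ at a vertex of $P$. Put
$\Gamma=\Gamma_0+\sum{\mathbb Z}\,k_a\ell_a/R_a$. An element of $\gt/\Gamma_0$
with a fixed point in $S_0$ takes an integer value at some vertex. So
$\Gamma/\Gamma_0$ acts freely, and the quotient $S_1$ is toric for
${\mathbb T}=\gt/\Gamma$.

We list polarized manifolds $({\mathcal B}_b,{\mathcal L}_b)$, each with a
vector $e_b\in\Gamma$ and a metric in $2\pi c_1({\mathcal L}_b)$ of constant
scalar curvature ${\rm Scal}_b$. For $d_a=1$ take an elliptic curve, with
vector $k_a\ell_a$. For $d_a=3$ take two factors. One is an anticanonically
polarized K\"ahler--Einstein cubic surface \cite{Ti}, with ${\rm Scal}=4$ and
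vector $k_a\ell_a/R_a$. The other is a curve of genus $g\geq2$ polarized in
degree one, with ${\rm Scal}=4(1-g)$ and vector $k'k_a\ell_a$. We choose $g$
and $k'\geq1$ so that $4R_a+4(1-g)/k'=k_as_a$. Then
$\prod e_b^{\dim{\mathcal B}_b}$ is a multiple of $p$, and
$\sum{\rm Scal}_b/e_b=V$.

Let ${\mathcal B}=\prod{\mathcal B}_b$, let ${\mathcal C}\subset\gt^*$ be the
cone over $P$, and put
$${\mathcal Y}={\rm Spec}\bigoplus_{\alpha\in{\mathcal C}\cap\Gamma^*}
{\mathcal H}_\alpha,\qquad {\mathcal H}_\alpha=H^0\Big({\mathcal B},
\bigotimes_b{\mathcal L}_b^{\langle\alpha,e_b\rangle}\Big).$$
These line bundles are ample for $\alpha\neq0$. So, away from its vertex,
${\mathcal Y}$ is a bundle over ${\mathcal B}$ with fiber the cone over $S_1$.
Our manifold is a ${\mathbb T}$-invariant link of ${\mathcal Y}$. A holomorphic
vector field commuting with ${\mathbb T}$ descends to a field on ${\mathcal B}$
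that lifts to an ample bundle, and so has a zero. The only fields on
${\mathcal B}$ are translations of the elliptic factors. Thus the original
field is vertical, and lies in $\gt\otimes{\mathbb C}$. Hence ${\mathbb T}$ is
maximal, and the Sasaki cone is $\gt^+$.

(a) Boyer and van Coevering \cite[\S3]{BvC} prove that, for $\xi\in\ext$, every
${\mathbb T}$-equivariant test configuration of $({\mathcal Y},\xi)$ has
nonnegative relative Donaldson--Futaki invariant. Let $f$ be a maximum of
finitely many elements of $\Gamma$. As in \cite{Don}, it defines a test
configuration, with weight $-f(\alpha)$ on ${\mathcal H}_\alpha$. Its relative
invariant is a positive multiple of the subleading coefficient of
$\sum f(\alpha)e^{-s\langle\alpha,\xi\rangle}\dim{\mathcal H}_\alpha$ as
$s\to0$, plus terms made from leading coefficients. The latter add up to
$\int_PfA'\xi^{-m-3}p$, with $A'\in\gt$ independent of $f$. By Riemann--Roch,
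$\dim{\mathcal H}_\alpha$ is proportional to $p\,(1+V/4+\cdots)$. By the
Euler--Maclaurin formula and radial integration, the subleading coefficient is
a positive multiple of $\int f\xi^{-m-1}p\,(2\,d\sigma+VdX)$. The relative
invariant vanishes for affine $f$, so it is a positive multiple of $L_\xi(f)$.
Uniform approximation now gives (a).

(b) We use \cite[Corollary 1.4]{DJL}. Suppose that $v>0$ is log-concave, and
that $2\int_{\partial P}fv-\int_Pfw$ vanishes on affine functions and is at
least $c\int_{\partial P}f$ on convex functions with $f\geq f(X_c)=0$. Then the
toric manifold has an invariant K\"ahler metric with weighted scalar curvature
${\rm Scal}_v=w$. We take $v=p\,\xi^{-m-1}$ and
$w=p\,(A_\xi\xi^{-m-3}-V\xi^{-m-1})$.

This metric and those of the ${\mathcal B}_b$ define a Sasakian structure with
Reeb field $1\in\gt$ on a link of ${\mathcal Y}$. By the local formula of
\cite[\S5]{AJL}, its transverse metric has
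$${\rm Scal}_{\xi^{-m-1}}=p^{-1}w+V\xi^{-m-1}=A_\xi\,\xi^{-m-3}.$$
By \cite{AC}, again a local computation, this equation says that the Sasakian
structure with the same CR structure and Reeb field $\xi$ is extremal. The set
$\ext$ does not depend on the choice of the link \cite{ACL}. \qed

A large negative constant in $V$ excludes all Reeb fields but those near one
ray.

\begin{lemma}\label{far}
Fix $m>k$, $C_0>0$ and a conical neighborhood ${\mathcal U}$ of $1\in\gt^+$.
Let $B$ be large. If $\frac12\leq p\leq2$, $|V+B|\leq C_0$, $0\leq\beta\leq1$
and $\xi\notin{\mathcal U}$, then $L_\xi(f)<0$ for some continuous convex $f$.
\end{lemma}

{\it Proof}. Write $L_\xi=L'_\xi-BL''_\xi$, where $L''$ corresponds to $V=1$
and $\beta=0$. Normalize $\max\xi=1$, and let $\delta=\min\xi$. Identify $P$
with $[0,1]^k$ so that $\xi=\delta+\sum\theta_iX_i$ with $0\leq\theta_i\leq1$.
Put $X_i=r_i\tilde X_i$, where $r_i=\min(1,\delta/\theta_i)\geq\delta$. Then
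$\xi/\delta$ is comparable to $1+|\tilde X|$. In the equations for $A_\xi$,
written in the variables $\tilde X$, the Gram matrix is bounded below because
the domain contains the unit cube. The other integrals are bounded because
$m>k$, and the facets acquire factors $1/r_i\leq1/\delta$. So the coefficients
of $A_\xi$ are $O(\delta^2\sup|V|+\delta\beta)$, and
$|A_\xi|\leq C(\delta\sup|V|+\beta)$ on $P$.

Apply this to $L'$ and $L''$. For $f=(\xi-\frac12)_+$ we get $L'_\xi(f)\leq C$
and $L''_\xi(f)\geq c-C\delta$, which settles the case of small $\delta$. The
remaining $\xi$ lie in a compact set of nonconstant functions. There
$L'_\xi(\xi^2)\leq C$ and $L''_\xi(\xi^2)=\|\xi^2-\pr_\xi\xi^2\|^2\geq c$. \qed

\section{A difference equation}
Write $Dg(s)=g(s)-g(s-1)$, and let $\|n\|$ be the distance from $n$ to
${\mathbb Z}$. Let $R$ be large and $0\leq n\leq R^{1/2}$. We put
$$a=n+\tfrac32,\qquad\psi(s)=s_++(s-a)_+ .$$
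Parts (b) and (c) below will give the lower and the upper bound for stability.

\begin{lemma}\label{line}
There are a quartic polynomial $\phi$, convex functions $g$ and $G$, a function
$b$ and a number $E$ with the following properties, where
$W=\phi-\psi+Dg-Dg(\cdot+1)$.
\begin{enumerate}
\item[a)] $g$ and $G$ vanish for $s\leq R-R^2$, and equal one affine function
$\bar g$ for $s\geq R$. On $[-R^2,R^2]$, these three functions and their slopes
are $O(R^8)$.
\item[b)] $b$ is supported in $[0,R+2]$, $|b|+|b'|\leq C$, and
$W+b-b(\cdot+1)\geq0$. If $n\in\N$, then
$$0\leq E+\int b\,D(\bar g-g)-\frac12\int b^2\leq CR .$$
\item[c)] For every $n$,
$$E+\int W\,(G-\bar g\,1_{s>-3})+\frac12\int\big(D(G-g)\big)^2
\leq Ca-\frac R{96}\|n\|^2 .$$
\item[d)] $g$ is piecewise polynomial with breakpoints $R-R^2,0,a,R$. The
number $E$, and the coefficients of $\phi$ and of these pieces, are fixed
rational polynomials in $a,R,R^{-1}$, of degree at most $100$.
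\end{enumerate}
\end{lemma}

{\it Proof}. Let $I=[R-R^2,R]$, and put $\varsigma=1-(R-s)/R^2$,
$$\varrho=\varsigma^2(R-s)^2,\qquad
H=\varsigma^2\big(2s-a+2(2R-a)(R-s)/R^2\big).$$
We claim that $|H-\psi|\leq C\varrho/R$ on $\R$. For $s\leq a$, both $H$ and
$\psi$ are $O(\varsigma^2(R-s))$, and $R-s\geq R/2$. For $s\geq a$, the cubic
$H-\psi$ has a double zero at $R$, and expanding it there gives
$O(\varsigma(R-s)^2/R^2)$. So $\gamma=\varrho+H-\psi$ lies between $\varrho/2$
and $2\varrho$.

Let $g''=\gamma1_I$, with $g=0$ to the left of $I$. Let
${\mathsf k}=(1-|s|)_+$ and $\phi={\mathsf k}*(\varrho+H)$. Since
$Dg(\cdot+1)-Dg={\mathsf k}*g''$, we have
$$W=J+{\mathsf k}*(\gamma1_{\R\setminus I}),$$
$$J={\mathsf k}*\psi-\psi=\tfrac16(1-|s|)_+^3+\tfrac16(1-|s-a|)_+^3 .$$
The periodic function $\tilde J=\sum_{l\in{\mathbb Z}}J(\cdot+l)$ has mean
$1/6$ and Fourier coefficients $(1+e^{-2\pi ila})/(2\pi l)^2$. By Parseval's
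identity and the Fourier series of the fourth Bernoulli polynomial,
\begin{equation}\label{Phi}
\Phi:=\int_0^1\tilde J^2=\frac1{30}-\frac1{12}\Big(\frac14-\|n\|^2\Big)^2
\geq\frac9{320}+\frac{\|n\|^2}{48},
\end{equation}
with equality for $n\in\N$. We set $E=\frac9{640}(R+3)-\int J(g-\bar g)$. As
$a>1$, (d) follows.

Let $b=\zeta\sum_{l\geq1}J(\cdot-l)$, where the cutoff $\zeta$ decreases from
$1$ to $0$ on $[R+1,R+2]$. Then $b(\cdot+1)-b\leq J$, with equality for
$s\leq R$. Hence $\int b\,D(\bar g-g)=\int J(g-\bar g)$. Also
$0\leq b\leq\tilde J$, so $\int b^2\leq(R+3)\Phi$. This proves (b).

Take the tent function supported on $[-R^2/2,R-C_1]$, with apex at $-3$ and
slope $-1$ on the right. Let $\vartheta$ be its convolution with a fixed even
mollifier supported in $[-1,1]$, and put $G=g-\vartheta\tilde J$. Since
$\tilde J''\leq2$, on the support of $\vartheta$ we have
$G''\geq(R-s)^2/18-C(1+R-s)$. So $G$ is convex for a large absolute constant
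$C_1$, and (a) holds. Moreover
$$\int J(G-g)=-R\Phi+O(a),\qquad
\int\big(D(G-g)\big)^2=\int\tilde J^2(D\vartheta)^2=R\Phi+O(1).$$
The product $(W-J)(G-\bar g1_{s>-3})$ is bounded, and is supported within
distance $1$ of the ends of $I$. So the left side of (c) equals
$\frac R2(\frac9{320}-\Phi)+O(a)$, and (\ref{Phi}) finishes the proof. \qed

\section{A stability test for integers}
We shall arrange four cells in a loop, in such a way that a crease of a convex
function is shifted by one unit when it is continued around the loop. Periodic
families of creases then cost almost nothing. A fifth cell acts on them at two
places a distance $a$ apart, and the outcome depends on $a$ modulo $1$.

Fix integers $r,d\geq2$. We call $\tau=(\tau_0,\dots,\tau_{2r})$
{\it admissible} if $\tau_0\neq0$ is small and $|\tau_i|\leq|\tau_0|$. For
$1\leq i\leq r$ we put
$$n_i=\tau_i^2/\tau_0^4,\qquad\lambda_i=\tau_{r+i}^2/\tau_0^2,$$
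$$R=\tau_0^{-12d},\qquad T=R^{20},\qquad\epsilon=T^{-40},\qquad
\kappa=\epsilon^5 .$$
The objects of Lemma \ref{line} for $n=n_i$ carry the index $i$.

\subsection{The cells}
Let $Q=[0,2]\times[-5,5]\times[-2,2]$, with coordinates $(x,y_1,y_2)$. We work
on $P^+=Q\times Y$, where $Y$ is a box whose volume is normalized to be one.
Put
$$F_0=y_1-1,\quad F_1=y_2,\quad F_2=-y_1-1,\quad F_3=-y_2,\quad F_4=F_0,$$
$$\theta_0=\theta_4=0,\qquad\theta_1=\theta_2=\tfrac12(F_1-F_0),\qquad
\theta_3=1 .$$
For $j\leq3$, the cell $C_j$ is the set where $F_j$ is largest, except that the
part $y_1\geq4$ of $C_0$ is split off as $C_4$. Let $j'=j+1$ modulo $4$. The
wall between $C_j$ and $C_{j'}$ is $v_j:=F_j-F_{j'}=0$. The wall between $C_0$
and $C_4$ is $v_4:=4(4-y_1)=0$.

Fix rational numbers $1<c_1<\dots<c_r<2$, and let
$$S_{ij}=F_j-x-c_i+\epsilon\theta_j,\qquad s_{ij}=S_{ij}/\epsilon .$$
The $\theta_j$ were chosen so that
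\begin{equation}\label{mono}
s_{ij'}=s_{ij}+O(v_j/\epsilon)\quad(j\leq2),\qquad
s_{i0}=s_{i3}-1+O(v_3/\epsilon).
\end{equation}
For $\epsilon=0$ we call $C_j\cap\{S_{ij}=0\}$ a {\it sheet}. The vertices of
the cells in $Q$ are integral, so the sheets avoid them. A sheet meets those of
the five walls above that bound its cell. It misses the remaining wall
$C_1\cap C_3$, on which all $S_{ij}<-1$. The push-forward of $dX$ by
$(F_j-x-c_i,v_j)$ has density $\omega_i=2-c_i$ at the origin if $j\leq3$, and
density $1$ if $j=4$.

For admissible $\tau$, we move the five walls to
\begin{equation}\label{walls}
v_j=-\kappa\sum_i\lambda_iDg_i(s_{ij})\quad(j\leq3),\qquad
v_4=\kappa\sum_i\lambda_i\omega_i\psi_i(s_{i4}).
\end{equation}
Nothing moves near $C_1\cap C_3$. We cut the moved cell $C_j$ along
$s_{ij}=-3$ if $j\leq3$, and along $s_{i4}=0$ if $j=4$. This gives
{\it regions} $\Omega_{0j},\dots,\Omega_{rj}$, in order of increasing $F_j-x$.
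Given affine functions $\ell_{ij}$, let $\hat\ell$ equal $\ell_{ij}$ on
$\Omega_{ij}$. For $j\leq3$, let
${\mathsf t}_{ij}=\frac12\nabla v_j\cdot\nabla(\ell_{ij}-\ell_{ij'})$ be the
jump of its slope across the wall.

A {\it tube} is a set $C_j\cap\{|S_{ij}|\leq\rho\}$, with $\rho$ small and
fixed. On it we write $S=S_{ij}$ and $s=s_{ij}$. We let $\sy$ be the
coordinates other than $x$, centered at the centroid of the sheet. Thus
$dX=dS\,d\sy$.

\subsection{The conditions}
Consider measures $\mu=\nu\,dX+\nu'd\sigma$, with $\nu$ smooth on $P^+$ and
$\nu'$ smooth on each facet. In a tube, $\mu=\int\mu_S\,dS$, where $\mu_S$ is a
measure on a section. Let $\mu_S^\circ$ be the measure obtained instead when
the $i$-th terms are deleted from (\ref{walls}). The walls of the tube are then
hyperplanes. We impose the following conditions.
\begin{enumerate}
\item[(A)] For all $\ell_{ij}$, we have
$\mu(\hat\ell)=\epsilon\kappa^2\sum_{i=1}^r\sum_{j=0}^3
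\omega_i\lambda_i^2E_i\,{\mathsf t}_{ij}$.
\item[(B)] In each tube, modulo $S^6$, we have $\mu^\circ_S(\sy)=0$ and
$$\mu_S^\circ(1)=\kappa\omega_i\lambda_i\phi_{ij}(s)+\kappa T^{-2}(1+s^2).$$
Here $\phi_{i0}=\phi_i$, $\phi_{i4}=(s^2(s-a_i)^2)''-s$, and the other
$\phi_{ij}$ vanish.
\item[(C)] The push-forward of $\mu$ by $(F_j-x-c_i,v_j)$ has density
$\omega_i$ at the origin if $j\leq3$, and density $1$ if $j=4$.
\end{enumerate}
These are finitely many linear equations $\Lambda_\tau(\mu)=\Lambda_\tau^*$.
They hold {\it with error} $\delta'$ if each holds to within $\delta'$.

\begin{lemma}\label{smooth}
The $\Lambda_\tau^*$ are rational polynomials in $\tau$, and those in {\rm(A)}
and {\rm(B)} vanish at $0$. The $\Lambda_\tau$ extend to families of linear
functionals that are smooth near $\tau=0$. If $\nu$ and $\nu'$ are rational
polynomials, the Taylor coefficients of $\Lambda_\tau(\mu)$ are rational.
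\end{lemma}

{\it Proof}. The product of $\epsilon=R^{-800}$ with a monomial of degree at
most $200$ in $a_i,R^{\pm1}$ is a polynomial in $\tau$ that vanishes at $0$.
Together with $\kappa=\epsilon^5$ and Lemma \ref{line}(d), this gives the first
claim.

The sections in (B) are simple polytopes whose facets move polynomially with
$(S,\tau)$. A region differs from such a polytope by the slivers between the
old and the new walls. Cut the slivers at the breakpoints of $Dg_i$ and
$\psi_i$. Between the sheets the walls are flat, and the pieces are differences
of polytopes of the same kind. For the other pieces, parametrize the range of
$s$ by $[0,1]$. The limits of integration in $(S,v_j)$ are then polynomial in
$\tau$ and in this parameter. The only exception is the point where a cut of
$C_{j'}$ meets the $j$-th wall. Its coordinate $s$ solves
$s={\rm const}+h(s,\tau)$, where $h$ is a rational polynomial and $h(s,0)=0$.
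So it is analytic in $\tau$, with rational Taylor coefficients. \qed

\subsection{The model density}
Fix a radius $r_0$ such that the ball ${\mathbb B}$ of that radius about the
centroid of any sheet or region, at $\tau=0$, lies well inside it. If $h$ is
convex and $h\geq h(0)=0$ at the center, then
$h\leq C\delta\int_{\mathbb B}h$ on the concentric ball of radius
$\delta\leq r_0/2$. Consequently we can fix $\delta$ so small that
\begin{equation}\label{robust}
\int_\Omega h\,d\mu\geq\frac14\int_\Omega h
\end{equation}
whenever $\Omega\supset{\mathbb B}$, and $\mu$ is at least one half of Lebesgue
measure minus a measure of mass at most $100$ supported in the $\delta$-ball.

Take $\rho$ much smaller than $\delta$. Let $\zeta(S)$ be smooth and supported
in $|S|\leq\rho/2$, with $\zeta=1-S^6$ near $0$ and $0\leq\zeta<1$ for
$S\neq0$. At $\tau=0$, we build a smooth $\upsilon\geq0$ on $Q$ as a sum of
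narrow symmetric bumps. On each section of each tube we place a bump at the
centroid, of mass $\zeta(S)$ times the area. In each region we place one more
bump, with the mass and barycenter of $(1-\sum_i\zeta(S_{ij}))dX$. Let
$\varphi$ be a product of narrow symmetric bumps at the center of $Y$, with
mean one. The {\it model} is
$$\nu_0=1-\upsilon\varphi .$$
It equals $1$, except within $\delta$ of the lines $\sy=0$ in the tubes and of
the centroids of the regions. It satisfies (A)--(C) at $\tau=0$. Its sections
have mass $m_*(S)$ comparable to $S^6$, and first moment at most
$C\rho\,m_*(S)$, with $C$ independent of $\rho$.

Fix a continuous function $\chi$ that is positive in the interior of $P^+$.

\begin{proposition}\label{test}
There are $\delta_1,c,C>0$ with the following property. Let $\tau$ be
admissible with $|\tau_0|<\delta_1$. Suppose that $(\nu,\nu')$ is within
$\delta_1$ of $(\nu_0,0)$ in $C^6$, and that {\rm(A)--(C)} hold with error
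$\delta'\leq\kappa^3$.
\begin{enumerate}
\item[a)] If $\nu'\geq0$ and $\lambda_i\|n_i\|=0$ for all $i$, then every
smooth convex $f$ satisfies
$$\mu(f)\geq-CT^{-2}\epsilon^{3/2}\kappa^2\int\chi\,\Delta f-C\delta'\int|f|.$$
\item[b)] There is a continuous convex $f$ on $Q$, depending only on $\tau$,
with $|f|\leq CT$ and
$$\mu(f)\leq\epsilon\kappa^2\Big(C\tau_0^{-2}
-cR\sum_i\lambda_i^2\|n_i\|^2\Big).$$
\end{enumerate}
\end{proposition}

{\it Proof}. We begin with the moments of the sections of a tube. Let
$$\Upsilon=m_*(S)+\kappa T^{-2}(1+s^2).$$
Put $W_{i0}=W_i$, $W_{i4}=\phi_{i4}+\psi_i$, and $W_{ij}=0$ otherwise. We claim
that
\begin{equation}\label{mass}
\tfrac12\Upsilon\leq\mu_S(1)-\kappa\omega_i\lambda_iW_{ij}(s)\leq2\Upsilon,
\end{equation}
\begin{equation}\label{moment}
|\mu_S(\sy)|\leq C\rho\Upsilon+C\kappa T^5\,1_{|s|\leq T^4},
\end{equation}
where the first constant in (\ref{moment}) is independent of $\rho$.

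The functions $\mu^\circ_S(1)$ and $\mu^\circ_S(\sy)$ are $C^6$-close to those
of the model. By Taylor's formula, they equal those of the model plus the
polynomials in (B), up to $O(\delta')$ and an arbitrarily small multiple of
$S^6$. The difference $\mu_S-\mu^\circ_S$ lives on strips of width
$O(\kappa T(1+|s|))$ along the walls. By (C), its density with respect to $v_j$
is $\omega_i$, or $1$ for $j=4$, up to $O(\epsilon(1+|s|))$. So at the $j$-th
wall, $j\leq3$, the mass $\kappa\omega_i\lambda_iDg_i(s_{ij})$ passes from
$C_{j'}$ to $C_j$. By (\ref{mono}), gains and losses cancel in $C_1,C_2,C_3$,
while $C_0$ receives $\kappa\omega_i\lambda_i(Dg_i(s)-Dg_i(s+1))$. At the last
wall, the mass $\kappa\omega_i\lambda_i\psi_i(s)$ passes from $C_0$ to $C_4$.
All errors are $O(\kappa\epsilon T^2(1+s^2))$, which proves (\ref{mass}). The
strips change the first moment by $O(\kappa T(1+|s|))$, and this is less than
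$\rho\Upsilon$ for $|s|\geq T^4$. So (\ref{moment}) holds too.

Observe also that $W_{i4}=(s^2(s-a_i)^2)''$ on $[0,a_i]$, and that
$W_{i4}\geq0$ elsewhere.

\smallskip
(a) For affine $f$ the claim follows from (A). Otherwise scale $f$ so that
$\int\chi\Delta f=1$. By convexity and the Poincar\'e inequality, $\nabla f$
has bounded oscillation on each compact subset of the interior. Let $\ell_{ij}$
be the tangent affine function of $f$ at the centroid of the corresponding
region for $\tau=0$. Its coefficients are $O(\int|f|)$.

Move the walls once more, replacing $Dg_i$ by $Dg_i+b_i$ in (\ref{walls}). The
proof of (\ref{mass}) and (\ref{moment}) applies to the new cells, now with
$W_{i0}=W_i+b_i-b_i(\cdot+1)\geq0$. Let $\tilde\ell$ equal $\ell_{ij}$ on the
new regions, and put $h=f-\tilde\ell\geq0$. We estimate $\mu(h)$ and
$\mu(\tilde\ell)$ in turn.

Let $\Omega$ be the complement of the tubes. There (\ref{robust}) gives
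$\int_\Omega h\,d\mu\geq\frac14\int_\Omega h$. On a section of a tube, let
$h_0(S)+h_1(S)\cdot\sy$ be the tangent function of $h$ at $\sy=0$. Put
$$\sd(S)=\int_{\mathbb B}(h-h_0-h_1\cdot\sy)\,d\sy,\qquad
{\mathcal E}=\int_\Omega h+\sum_{\rm tubes}\int(\sd+\Upsilon h_0)\,dS .$$
Fix a smooth probability density $\varphi_1$ supported in ${\mathbb B}$, and
let $\bar h_1=\int\varphi_1\nabla_\sy h\,d\sy$. Integration by parts, with
$h\geq0$, gives
$$|h_1-\bar h_1|\leq C\sd,\qquad|\bar h_1|\leq C(h_0+\sd),\qquad
\int\varphi_1\Delta_\sy f\,d\sy\leq C\sd ,$$
with constants independent of $\rho$. Apply (\ref{robust}) to
$h-h_0-h_1\cdot\sy$, and use (\ref{mass}) and (\ref{moment}). As $\rho$ is
small, we obtain
\begin{equation}\label{section}
\mu_S(h)\geq\tfrac18(\sd+\Upsilon h_0)+\kappa\omega_i\lambda_iW_{ij}h_0
-C\kappa T^5|\bar h_1|\,1_{|s|\leq T^4}.
\end{equation}
The integral of $W_{ij}h_0$ is nonnegative. For $j=4$ this uses the convexity
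of $h_0$ on $0<s<a_i$.

Next we bound $\bar h_1$. The Hessian of $f$ is nonnegative, so on either side
of the cut
$$|\bar h_1'|^2\leq\int\varphi_1f_{SS}\,d\sy\,\int\varphi_1\Delta_\sy f\,d\sy
\leq C\sd\int\varphi_1f_{SS}\,d\sy .$$
Since $\iint\varphi_1f_{SS}\leq C$, the variation of $\bar h_1$ on each side is
$O(\sqrt{\mathcal E})$. On each side there is an $S$ with $|S|\geq\rho/2$ and
$|\bar h_1(S)|\leq C\min(1,{\mathcal E})$. Hence
$|\bar h_1|\leq C\sqrt{\mathcal E}$ everywhere, and (\ref{section}) gives
\begin{equation}\label{muh}
\mu(h)\geq\tfrac18{\mathcal E}-C\epsilon\kappa T^9\sqrt{\mathcal E}.
\end{equation}

Away from the tubes, the wall between $\Omega_{ij}$ and $\Omega_{ij'}$ is the
hyperplane $\bar v:=v_j+\kappa\sum_{l\leq i}\lambda_lD\bar g_l=0$. Fix a ball
in $\Omega$ centered on this wall. On its two halves, $h$ dominates the
negative and the positive part of $\ell_{ij}-\ell_{ij'}$, respectively. This
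affine function has bounded gradient. If its modulus reaches the value $M$ on
the equatorial disc, it exceeds $M/4$, with constant sign, on a set of volume
$cM$ in each half. Hence $M^2\leq C{\mathcal E}$, that is,
$$\ell_{ij}-\ell_{ij'}={\mathsf t}_{ij}\bar v+O(\sqrt{\mathcal E}).$$
Evaluating at the point where $\ell_{ij}=f$, we get
${\mathsf t}_{ij}\geq-C\sqrt{\mathcal E}$.

The function $\tilde\ell-\hat\ell$ lives on the slivers created by the $b_i$.
They lie beyond the $i$-th cuts of both adjacent cells, and there it equals
$\ell_{ij}-\ell_{ij'}$. We integrate first in $v_j$, using (C), and add (A).
The result is
\begin{align*}
\mu(\tilde\ell)={}&\epsilon\kappa^2\sum_{i\geq1,\,j\leq3}\omega_i\lambda_i^2
{\mathsf t}_{ij}\Big(E_i+\int b_iD(\bar g_i-g_i)-\frac12\int b_i^2\Big)\\
&+O\Big(\epsilon\kappa R\sqrt{\mathcal E}+\epsilon^2\kappa^2T^2
+\delta'\int|f|\Big).
\end{align*}
By Lemma \ref{line}(b), the first term is at least
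$-C\epsilon\kappa^2R\sqrt{\mathcal E}$. Add (\ref{muh}) and minimize over
${\mathcal E}$. Since $\epsilon^2T^{18}=\epsilon^{3/2}T^{-2}$, this proves (a).

\smallskip
(b) Let $g_i^\sharp$ be the continuous function that vanishes for $s\leq0$,
equals $\bar g_i$ for $s\geq a_i$, and is affine in between. Put
$f=\max_jf_j$, where
\begin{align*}
f_j&=F_j+\kappa\sum_i\lambda_i\big((4-j)G_i(s_{ij})+jG_i(s_{ij}-1)\big)
\qquad(j\leq3),\\
f_4&=F_4-Tv_4+\kappa\sum_i\lambda_i\big(4g_i^\sharp+T\omega_i\psi_i\big)(s_{i4}).
\end{align*}
The slopes of $g_i^\sharp$ are $O(R^8)$, so each $f_j$ is convex. Let
$\ell_{ij}$ be the affine function that agrees with $f_j$ on $\Omega_{ij}$ away
from the tubes. Let $\hat f$ equal $f_j$ on the cell $C_j$, with the walls
(\ref{walls}). We write $f=\hat\ell+(\hat f-\hat\ell)+(f-\hat f)$, and compute
modulo $O(\epsilon\kappa^2)$.

As ${\mathsf t}_{ij}=1+O(\kappa T/\epsilon)$, condition (A) gives
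$\mu(\hat\ell)\equiv4\epsilon\kappa^2\sum\omega_i\lambda_i^2E_i$.

The function $\hat f-\hat\ell$ is supported in the parts $|s|\leq R^2$ of the
tubes. There it depends only on $s$, and is $O(\kappa TR)$. In (\ref{mass}) the
term $\Upsilon=O(\kappa T^{-2}R^4)$ is therefore negligible. In $C_4$ the
function is supported in $[0,a_i]$ and is affine there, so it is orthogonal to
$W_{i4}$. Only $C_0$ contributes, and
$$\mu(\hat f-\hat\ell)\equiv4\epsilon\kappa^2\sum\omega_i\lambda_i^2
\int W_i\,(G_i-\bar g_i1_{s>-3}).$$

Finally, by (\ref{mono}), near each of the first four walls we have
$$f_j-f_{j'}=v_j\big(1+O(\kappa T/\epsilon)\big)
+\kappa\sum\lambda_iDG_i(s_{ij}).$$
There $f-\hat f$ equals $|f_j-f_{j'}|$ between the wall and $\{f_j=f_{j'}\}$,
and vanishes elsewhere. By (C), each of these walls contributes
$\frac12\epsilon\kappa^2\sum\omega_i\lambda_i^2\int(D(G_i-g_i))^2$. In the same
way, the last wall contributes at most
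$C\epsilon\kappa^2T^{-1}\sum\int(G_i-g_i^\sharp)^2
\leq C\epsilon\kappa^2R^{18}/T$. Adding the three parts, we get (b) from Lemma
\ref{line}(c) and $a_i\leq2\tau_0^{-2}$. \qed

\section{Variation of the Reeb vector field}
We now make $\tau$ a set of coordinates on the Sasaki cone. Adjoin $q$ further
parameters, so that $\tau\in\R^{2r+q+1}$. Let $P$ be the product of $Q$ with
intervals $[-1,1]$ in variables $u$, $z=(z_0,\dots,z_{2r+q})$ and $w$. The
number of variables $w$ is fixed below. We apply \S4 to both halves
$P^\pm=\{\pm u\geq0\}$, and extend $\nu_0$ evenly. We let $\chi$ be $u^2$ times
the squares of the equations of the facets of $P$. Write $X^\perp=(x,y,u,w)$,
and normalize Reeb fields as
$$\xi=1+t\cdot z+\xi^\perp\cdot X^\perp,\qquad\xi_t=1+t\cdot z .$$
Let $N$ be the even integer with $\tau_0^N=\kappa^9$. Given a rational
polynomial $\varpi(\tau)$ with $\varpi(0)=0$, put
$$\Theta_\tau=\epsilon^{3/2}\kappa^2\,\Delta\chi\,dX+\varpi(\tau)L_* .$$

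\begin{proposition}\label{reeb}
For every large $m$ and every small rational $\eta>0$, there are a datum with
this value of $m$ and a polynomial $Z(t)$ with the following properties. Here
$\tau=\eta t$ and $\mu_\xi=(L_\xi-\Theta_\tau)/Z(t)$. The constants and the
neighborhood are independent of $\eta$.
\begin{enumerate}
\item[a)] If $L_\xi\geq0$ on continuous convex functions, then $|t|\leq1$ and
$|\xi^\perp|^2+|t|^N\leq C\varpi(\tau)$.
\item[b)] For $\xi$ in a neighborhood of $1$, we have $\frac12\leq Z\leq2$. On
each half, $\mu_\xi$ is within $\delta_1$ of the model in $C^6$, and satisfies
{\rm(A)--(C)} with error $C(|\xi^\perp|+|t|^N)$.
\item[c)] The Hessian of $\log p$ is negative definite.
\end{enumerate}
\end{proposition}

{\it Proof}. Let $A(t)\in\gt$ and $Z(t)$ be unknown polynomials of degree less
than $N$. Let $\tilde L_t$ be (\ref{L}) for $\xi_t$, with $A(t)$ in place of
$A_{\xi_t}$. For given $p$, $\beta$ and $\eta\geq0$, we consider the equations
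\begin{equation}\label{E1}
\Lambda_{\eta t}(\tilde L_t-\Theta_{\eta t})=Z(t)\,\Lambda^*_{\eta t}+O(|t|^N),
\end{equation}
for all the conditions on both halves, together with
\begin{equation}\label{E2}
\partial_{\xi^\perp}L_\xi(|u|)\big|_{\xi=\xi_t}=O(|t|^N).
\end{equation}
This is a finite linear system in $(V,A,Z)$. The equations of (A) and (B) that
test against $1$ or a coordinate $z_l$ will be called {\it of the first kind}.
They involve the same moments of $V$ twice, so $V$ alone cannot solve them. The
variables $w$ will allow $A$ to do so.

At $\tau=0$ the conditions are built from three types of functionals $\Lambda$.
These are the integrals over regions, the derivatives of order at most $5$ of
the integrals over sections at $S=0$, and the densities in (C). By the
{\it moments} of $V$ we mean the numbers $\Lambda(\ell z^\alpha pV)$ with
$|\alpha|\leq N$. Here $\ell=1$, or $\ell$ is a coordinate of $X^\perp$ for a
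region, or $\ell$ is a coordinate of $X^\perp$ other than $x$ for a sheet.

For $p=1$, the moments and the functionals
$\int(|u|-\frac12)X^\perp_lz^\alpha V$, $|\alpha|<N$, are linearly independent.
Indeed, inside a region a relation among them is a polynomial identity. Its
part quadratic in $X^\perp$ removes the last functionals, and the rest removes
those of the region. We then test near the interior of each sheet, and finally
near the walls. Likewise, the functionals $\Lambda$ of the regions and sheets
are independent on functions of $X'=(x,y,u)$. Choose $K_0$ so that they are
independent on polynomials of degree at most $K_0$ in each of these four
variables. We take one variable $w$ for each pair $({\mathsf v},{\mathsf z})$
with ${\mathsf v}\in\{0,\dots,K_0\}^4$ and
${\mathsf z}\in\{0,z_0,\dots,z_{2r+q}\}$.

We shall use the following fact twice. Divided differences in ${\mathsf v}$
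give a basis of
\begin{equation}\label{span}
{\rm span}\big\{(1+\eta\,{\mathsf v}\cdot X)^{-1}:
{\mathsf v}\in\{0,\dots,K\}^k\big\}
\end{equation}
that converges smoothly, as $\eta\to0$, to a basis of the space
${\mathcal P}_K$ of polynomials of degree at most $K$ in each variable.

\smallskip
{\it Step 1: $p=1$ and $\beta=\eta=0$.} Let $\chi_1\geq0$ be a nonzero smooth
function, even in $u$, supported inside one region and its mirror image. Put
$${\mathcal A}=\Delta_{x,y,w}+\Delta_z^{N/2},\qquad
\nu_1=\nu_0+{\rm sgn}(u)\,\partial_u{\mathcal A}\chi_1 .$$
We take $\chi_1$ so small that $\nu_1$ is within $\delta_1/4$ of $\nu_0$. Since
polynomials are dense in $C^6$, there is a polynomial $V_1$, even in $u$ and
within $\delta_1/4$ of $\nu_1$, with the same moments as $\nu_1$ and the same
integrals against $(|u|-\frac12)X^\alpha$ for $|\alpha|\leq N+1$. Choose $K$ so
that $V_1\in{\mathcal P}_K$ and the independence above holds on
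${\mathcal P}_K$. Fix any $m\geq4k+3(K+1)^k$.

Let $V=V_1-B$ and $h(\xi)=L_\xi(|u|)$. This function is even in the coefficient
$\xi_u$ of $u$. For $\xi_u=0$ we have $\pr_\xi|u|=\frac12$, so there $h$ has
the same $(N+1)$-jet at $1$ as $-\int\chi_1\,{\mathcal A}(\xi^{-m-1})$. The
coefficient of $-B$ in $h$ is
$$\int(|u|-\pr_\xi|u|)(\xi-1)^2\xi^{-m-3}.$$
It is even in $\xi_u$ and vanishes for $\xi_u=0$. So near $1$ it equals
$(c+o(1))\xi_u^2$, with $c=\int(|u|-\frac12)u^2>0$. Hence there is a small
closed ball ${\mathcal U}$ about $1$ on which, for all large $B$,
\begin{equation}\label{h}
h(\xi)\leq-c\,(|\xi^\perp|^2+|t|^N).
\end{equation}
Also, $h$ and $\partial_{\xi^\perp}h$ are $O(|t|^N)$ at $\xi_t$. We fix $B$ so
large that Lemma \ref{far} applies too, with $C_0=\sup|V_1|+1$.

By the product form of $\nu_0$, whenever $|\alpha|<N$ or $\ell=1$ we have
\begin{equation}\label{gamma}
\Lambda(\ell z^\alpha V)=\gamma_\alpha\Lambda(\ell).
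\end{equation}
The number $\gamma_\alpha$ has one value for all regions and sheets, and
another for all the densities in (C). Take $A(t)$ to be a function of $z$
alone. The equations (\ref{E1}) for (A) and (B) then reduce to a single system,
whose matrix is the Gram matrix of $1,z$. It determines $A(t)$, and $A(0)=-B$.
The equations for (C) all give the same $Z(t)$, and $Z(0)=1$. So we have a
solution of (\ref{E1}) and (\ref{E2}).

\smallskip
{\it Step 2: a surjective system.} We keep $\beta=\eta=0$, and for small
rational $e>0$ we take
$$p_e=\prod_{({\mathsf v},{\mathsf z})}(1+e\,{\mathsf v}\cdot X'+ew)
(1+e{\mathsf z}+ew)(1+e{\mathsf z}-ew),$$
where $w$ is the variable of the pair $({\mathsf v},{\mathsf z})$. The average
of $p_e$ over all $w$ has the form $p'(X')p''(z)$, and $p''$ is a product of
functions of one variable. The average of $w\,p_e$ is
\begin{equation}\label{bary}
\frac e3\cdot\frac{p'(X')}{1+e\,{\mathsf v}\cdot X'}\cdot p''(z)
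\Big(1-\frac{4e^2/15}{(1+e{\mathsf z})^2-e^2/3}\Big).
\end{equation}

At $e=0$, the Taylor coefficients in (\ref{E2}) are nonzero multiples of
$\int(|u|-\frac12)X^\perp_lz^\alpha V$, modulo moments. So for small $e$ these
coefficients and the moments are uniformly independent on ${\mathcal P}_K$. By
changing $V$ by $o(1)$ as $e\to0$, we arrange that
$\Lambda(z^\alpha p_eV)=\gamma_\alpha\Lambda(p')$ for regions and sheets. The
equations of the first kind again reduce to one Gram system, and we solve it as
before. The other equations then fail by $o(1)$. Each contains a functional of
$V$ of its own, so a second change of size $o(1)$ corrects them without
altering the moments just fixed. We obtain a solution that tends to that of
Step 1 as $e\to0$.

For small $e>0$, the linear part of the system is surjective. To see this,
consider the map that sends $A\in\gt$ to the numbers $\Lambda(Ap_e)$ and
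$\Lambda(z_lAp_e)$, for all regions and sheets. By (\ref{bary}), its
restriction to the span of the $w$ is a tensor product of two matrices. The
first has entries $\Lambda(p'/(1+e\,{\mathsf v}\cdot X'))$. It is onto, by the
convergence of (\ref{span}) and the choice of $K_0$. The second becomes
triangular when the $z_l$ are centered with respect to $p''dz$. Its diagonal is
nonzero, because the last factor of (\ref{bary}) is positive and strictly
increasing in ${\mathsf z}$. So $A(t)$ alone solves the equations of the first
kind, order by order, with any right side. The other equations are then solved
by $V$, as above.

\smallskip
{\it Step 3: the datum.} Fix a small $e$. For small rational $\eta$ take
$$\beta=\eta,\qquad
p=p_e\prod_{{\mathsf v}\in\{0,\dots,K\}^k}(1+\eta\,{\mathsf v}\cdot X)^3,$$
and let $V$ range over (\ref{span}). Each rational $V$ gives a datum. We add
factors $\ell_a=1$ of type $(1,0)$ to reach the chosen $m$. The linear parts of
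the $\ell_a$ span, which gives (c). By Lemma \ref{smooth} the system has
rational coefficients. As $\eta\to0$, it converges to the surjective system of
Step 2. So it has rational solutions that converge to the solution found there.

In (A), take all the $\ell_{ij}$ equal. The left side becomes an integral over
the whole half, and the right side vanishes. This holds for admissible $\tau$,
and hence for the Taylor series. Thus $\tilde L_t$ is $O(|t|^N)$ on affine
functions, and $A(t)=A_{\xi_t}+O(|t|^N)$. Now (b) follows from (\ref{E1}).

The function $|u|$ is affine on each half, so the same argument gives
$L_{\xi_t}(|u|)=\varpi(\eta t)L_*(|u|)+O(|t|^N)$. Consider
$$\Psi(\xi)=L_\xi(|u|)-\varpi(\eta t)L_*(|u|)-h(\xi).$$
Both $\Psi$ and $\partial_{\xi^\perp}\Psi$ are $O(|t|^N)$ at $\xi_t$. By
Taylor's formula,
$|\Psi|\leq C\|\Psi\|_{C^N({\mathcal U})}(|\xi^\perp|^2+|t|^N)$ on
${\mathcal U}$. This norm is as small as we wish if first $e$ and then $\eta$
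are small. With (\ref{h}), this proves (a) for $\xi\in{\mathcal U}$. Lemma
\ref{far} excludes all other $\xi$. \qed

\section{The shape of the extremal set}

\begin{definition}
A subset of $\R^q$ is {\bf effectively open} if it is the union of a
recursively enumerable family of open balls with rational centers and radii.
\end{definition}

\begin{lemma}\label{dioph}
Let $U\subset\R^q$ be effectively open. There is a rational polynomial $\Pi$ on
some $\R^r\times\R^r\times\R^q$ such that
$$\Sigma=\big\{(n,\hat\lambda,\sx):\ n_i,\hat\lambda_i\geq0,\quad
\hat\lambda_i\|n_i\|=0,\quad\Pi(n,\hat\lambda,\sx)>0\big\}$$
projects onto $U$, and the projection has a continuous section.
\end{lemma}

{\it Proof}. Consider the triples $(l,j,j')\in\N\times\N^q\times\N^q$ for which
the ball $|(l+1)\sx-j+j'|<q$ lies in one of the given balls. They form a
recursively enumerable set, and their balls cover $U$. Every recursively
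enumerable set is a projection of the set of zeros, in some $\N^{r'}$, of an
integer polynomial ${\mathsf P}$ \cite{Mat}. Let $(l,j,j')$ be the first
coordinates of $n\in\R^{r'}$, and put
$$\Pi_0(n,\sx)=q^2\big(1-{\mathsf P}(n)^2\big)-|(l+1)\sx-j+j'|^2 .$$
Then $U$ is the union of the sets $\{\Pi_0(n,\cdot)>0\}$ with $n\in\N^{r'}$.

Let $r=(q+1)r'$, and divide $n$ and $\hat\lambda$ into $q+1$ blocks. Put
$$\Pi=\sum_{b=0}^q\Big(\prod_i\hat\lambda^{(b)}_i\Big)\Pi_0(n^{(b)},\sx).$$
On $\Sigma$ some summand is positive. Its block $n^{(b)}$ is then integral, so
$\sx\in U$.

Conversely, $U$ has covering dimension at most $q$. So our cover has a locally
finite open refinement made of $q+1$ families, each consisting of sets with
disjoint closures in $U$. Let all $\hat\lambda_i^{(b)}$ equal a continuous
nonnegative function that is positive exactly on the $b$-th family. On the
closure of each set of that family, let $n^{(b)}$ be an integer vector for
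which $\Pi_0>0$ on the set. Extend $n^{(b)}$ to a continuous nonnegative
function on $U$ by Tietze's theorem. This gives the section. \qed

\begin{theorem}\label{main}
Let $U\subset\R^q$ be an effectively open cone. In every sufficiently large odd
dimension there is a closed CR manifold of Sasaki type, and a surjective
rational linear map $\pi:\gt\to\R^q$, such that $\pi(\ext)=U$ and
$\pi:\ext\to U$ has a continuous section. In particular, $U$ is homeomorphic to
a retract of $\ext$.
\end{theorem}

{\it Proof}. Take $\Pi$ from Lemma \ref{dioph}, and $d\geq\max(2,\deg\Pi)$.
Write $\zeta=(n,\hat\lambda,\sx)$, and scale $\Pi$ so that
$|\Pi|\leq(1+|\zeta|^2)^{d/2}$. We substitute
\begin{equation}\label{subst}
n_i=\tau_i^2/\tau_0^4,\qquad\hat\lambda_i=\tau_{r+i}^2/\tau_0^4,\qquad
\sx_l=\tau_{2r+l}/\tau_0^2 ,
\end{equation}
so that $\lambda_i=\tau_0^2\hat\lambda_i$. Then
$$\varpi(\tau)=\kappa^8\big(\Pi(\zeta)-\tau_0^2(1+|\zeta|^2)^d\big)$$
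is a polynomial divisible by $\tau_0$. Take the datum of Proposition \ref{reeb}
for a small $\eta$, and the manifold of Proposition \ref{geom}. Let $\pi(\xi)$
consist of the coefficients of $z_{2r+1},\dots,z_{2r+q}$ in $\xi$. For
normalized $\xi$ with $\tau_0\neq0$, we have $\pi(\xi)=\tau_0^2\,\sx/\eta$.
Recall that $\ext$ is a cone, by transverse homotheties.

Let $\xi\in\ext$ be normalized. Propositions \ref{geom}(a) and \ref{reeb}(a)
give
$$|\tau|\leq\eta,\qquad|\xi^\perp|^2+|t|^N\leq C\varpi(\tau).$$
This fails if $t=0$ and $\xi^\perp\neq0$. Since $\ext$ is open \cite{BGS}, it
follows that $1\notin\ext$. Therefore $\varpi(\tau)>0$, which forces
$\tau_0\neq0$ and $(1+|\zeta|^2)^{d/2}<\tau_0^{-2}$. In particular
$(\tau_0,\dots,\tau_{2r})$ is admissible, and $\varpi\leq\kappa^8\tau_0^{-2}$.
As $\eta$ is small, $\xi$ is close to $1$, and $\mu_\xi$ satisfies (A)--(C)
with error $\kappa^3$.

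Let $f$ be the function of Proposition \ref{test}(b). We have $L_\xi(f)\geq0$
and $|\Theta_\tau(f)|\leq\epsilon\kappa^2$. Hence
$R\lambda_i^2\|n_i\|^2\leq C\tau_0^{-2}$. Since $R\geq\tau_0^{-24}$, this gives
$\hat\lambda_i\|n_i\|\leq C|\tau_0|^9$. So, for each $i$, a change of size
$C|\tau_0|^{9/2}$ makes $\hat\lambda_i$ zero or $n_i$ an integer. Near $\zeta$
we have $|\nabla\Pi|\leq C\tau_0^{-2}$, so these changes alter $\Pi$ by
$O(|\tau_0|^{5/2})$. As $\Pi(\zeta)>\tau_0^2$, the new point lies in $\Sigma$.
Thus $\sx\in U$, and $\pi(\xi)\in U$.

Conversely, let $\zeta\in\Sigma$. For $\tau_0>0$ define $\tau$ by
(\ref{subst}), taking nonnegative square roots, and let $t=\tau/\eta$. Now
$\eta$ is fixed, and we let $\tau_0\to0$. Then $|t|^N\leq C\kappa^9$ and
$\varpi\geq\frac12\kappa^8\Pi(\zeta)$. The boundary density of $\mu_{\xi_t}$ is
nonnegative because $\beta>0$, and $p\,\xi_t^{-m-1}$ is log-concave. We apply
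Proposition \ref{test}(a) on both halves. As
$\int f\Delta\chi=\int\chi\Delta f$, the first term of $\Theta_\tau$ absorbs
the first error there. So, for smooth convex $f\geq f(X_c)=0$,
$$L_{\xi_t}(f)\geq\varpi L_*(f)-C\kappa^9\int_Pf\geq\tfrac12\varpi L_*(f).$$
By Proposition \ref{geom}(b), $\xi_t\in\ext$. This holds for all $\tau_0$ below
a bound that is locally uniform on $\Sigma$. A partition of unity therefore
gives a continuous choice $\tau_0=\tau_0(\zeta)$. The map
$\zeta\mapsto\eta\tau_0^{-2}\xi_t$, composed with the section of Lemma
\ref{dioph}, is a section of $\pi$. \qed

One choice of $U$ contains all open cones as slices. This removes the hypothesis
of effectivity.

\begin{theorem}\label{universal}
For each $q$ there are a closed CR manifold of Sasaki type, a linear map
$\pi:\gt\to\R^q$ and a pencil of hyperplanes $H_\alpha\subset\gt$,
$\alpha\in\R$, with the following property. A subset of $\R^q$ has the form
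$\pi(\ext\cap H_\alpha)$ if and only if it is an open cone. For each $\alpha$,
the map from $\ext\cap H_\alpha$ onto its image has a continuous section.
\end{theorem}

{\it Proof}. We use the classical construction of a universal open set.
Enumerate effectively the cones $O_1,O_2,\dots$ generated by the rational open
balls of $\R^q$. For a set $A$ of positive integers, let
$\alpha_A=\sum_{j\in A}2\cdot3^{-j}$. Let $I_j$ be the open
$3^{-j-1}$-neighborhood of the intervals, at the $j$-th stage of the Cantor
set, whose $j$-th digit is $2$. Then $\alpha_A\in I_j$ if and only if $j\in A$.
The cone
$$U=\bigcup_j\big\{(b_0,b_1,\sx):\ b_0>0,\ b_1/b_0\in I_j,\ \sx\in O_j\big\}
\subset\R^{q+2}$$
is effectively open. Apply Theorem \ref{main} to it, and write the resulting
linear map as $(b_0,b_1,\pi)$. Let $H_\alpha=\{b_1=\alpha b_0\}$. Then
$\pi(\ext\cap H_\alpha)$ is the union of the $O_j$ with $\alpha\in I_j$, which
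is an open cone. Every open cone equals $\bigcup_{j\in A}O_j$ for some $A$, and
so occurs for $\alpha=\alpha_A$. A section is obtained by evaluating that of
Theorem \ref{main} at $(1,\alpha,\sx)$. \qed

\begin{example}
Let $U\subset\R^{q+1}$ be the cone generated by
$\{1\}\times(\R^q\setminus{\mathbb Z}^q)$. For $q=1$, Theorem \ref{main} gives
a CR structure whose extremal set has infinitely many components. This remains
true modulo CR automorphisms, since the Weyl group is finite. For $q\geq2$, it
gives an extremal set with a component whose homology in degree $q-1$ is not
finitely generated. Semialgebraic sets have finitely generated homology, so
none of these extremal sets can be described by finitely many polynomial
inequalities.
\end{example}

\end{document}
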